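\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\strip}{\sigma}
\newcommand{\subw}{\mathrm{subw}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{The $k$-Line Center Problem Beyond Two Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-line center of $n$ points in the plane is a set of $k$ lines that minimizes the largest distance from a point to its nearest line.
For $k\geq 3$, the best exact method so far has been to enumerate $k-2$ of the lines and to solve a two-line problem on the remaining points, which takes about $n^{2k-2}$ time.
We give deterministic exact algorithms that run in $O(n^{2.94})$ time for three lines, in $O(n^{3.84})$ time for four lines, and in $O(n^{k+\eps})$ time for every fixed~$k$ and $\eps>0$.
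For large fixed~$k$, the exponent drops further to $\frac89 k+O(\sqrt{k\log k})$.
We also prove that the problem is W[1]-hard with respect to~$k$.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane.
The \emph{$k$-line center problem} is to place $k$ lines so that the largest distance from a point of~$P$ to its nearest line is as small as possible.
The case $k=1$ is the width problem, which takes $O(n\log n)$ time~\cite{PS}.
For $k=2$, Agarwal and Sharir~\cite{AS} obtained the bound $O(n^2\log^5 n)$, and Jaromczyk and Kowaluk~\cite{JK} reduced it to $O(n^2\log^2 n)$ in 1995.
More recent exact algorithms treat two lines with restricted orientations~\cite{Bae,AB,CMS}.

For $k\geq 3$, Ahn and Bae~\cite{AB} point out that no nontrivial exact algorithm is known.
The straightforward method is the following.
There are $O(n^2)$ combinatorially different strips of a given width, so one can try all choices of $k-2$ strips and run a two-line algorithm on the points left over.
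This takes $n^{2k-2}$ time up to logarithmic factors, and every additional line costs a factor of~$n^2$.

In this paper, we show that a factor of~$n$ per line is enough, and that asymptotically even less is needed.
Our results are as follows.
\begin{enumerate}[(1)]
\item \textit{(Three and four lines)}
A three-line center can be computed in $O(n^{2.94})$ time and a four-line center in $O(n^{3.84})$ time.
The previous exponents were $4$ and~$6$.
\item \textit{(Any fixed number of lines)}
A $k$-line center can be computed in $O(n^{e_k+\eps})$ time, where
\[ e_k\leq \min\Bigl\{k,\ \tfrac89 k+\tfrac43\sqrt{k\ln k}+\tfrac23\Bigr\}. \]
\item \textit{(Hardness)}
A binary constraint satisfaction problem with $s$ variables and $c$ constraints reduces to the $(s+2c)$-line center problem.
Hence the problem is W[1]-hard, and no exponent independent of~$k$ is possible unless $\mathrm{FPT}=\mathrm{W}[1]$.
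\end{enumerate}

Results (1) and (2) come from one algorithm with three steps.
First, we split the problem into about $n^{2k/3}$ small subproblems in which every point has at most two candidate strips (Section~\ref{sec:pairs}).
Second, we prove that the condition ``these two strips together cover this point set'' is an equality test.
Each strip receives polylogarithmically many labels, computed without knowing the other strip, and the condition holds exactly when the two strips share a label.
Each subproblem thereby becomes a join of $k$ tables of size about~$n^{2/3}$ (Section~\ref{sec:labels}).
Third, we show that this join has submodular width at most $k/3+o(k)$, and so can be decided much faster than its output could be listed (Section~\ref{sec:alg}).
We do not claim that the resulting exponents are optimal, and we do not improve the bound for $k=2$.

\paragraph*{Related work.}
Megiddo and Tamir~\cite{MT} proved NP-hardness when $k$ is part of the input.
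Deciding whether the optimum is zero is fixed-parameter tractable in~$k$~\cite{LM}, and a $(1+\eps)$-approximation can be found in near-linear time for fixed $k$ and~$\eps$~\cite{APV}.
Result~(3) shows that neither fact extends to the exact problem.
For two lines, Chung, Maheshwari and Smid~\cite{CMS} recently gave linear-time approximation schemes, together with an optimal exact algorithm when one orientation is prescribed.
Bentert et al.~\cite{Bentert} proved W[1]-hardness and an $n^{O(k)}$ upper bound for the different objective of summed squared distances.
Bonnet, Giannopoulos and Lampis~\cite{BGL} proved hardness of separating two point sets by $k$ lines; like theirs, our reduction is designed for sparse constraint graphs.

Several of our tools are borrowed.
The first step adapts the partition of Overmars and Yap~\cite{OY} for Klee's measure problem, with planar cuttings in place of intervals.
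The idea of stopping once every constraint involves at most two coordinates is taken from Chan's algorithm for unions of orthants~\cite{Chan}.
Chan's treatment of the remaining constraints relies on the coordinates being one-dimensional, and our second and third steps take its place.
Submodular width is due to Marx~\cite{Marx13}, and we use the algorithm of Abo Khamis, Ngo and Suciu~\cite{ANS} as a black box.

\paragraph*{Preliminaries.}
We work in the real RAM with exact algebraic operations of constant degree.
Except in Section~\ref{sec:hard}, the integer $k\geq 3$ and the real $\eps>0$ are constants, on which the $O$-notation may depend.
We write $[k]=\{1,\dots,k\}$.

Strips are closed, and the width of a point set is the least width of a strip enclosing it.
Let $w^*$ be the least width such that $k$ strips of that width cover~$P$.
The center lines of such strips form a $k$-line center.
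After a rotation, we may assume that the points of~$P$ have distinct $x$-coordinates; no other general position assumption is made.
Let $W$ be the set of distances from a point of~$P$ to a line through two points of~$P$, so that $0\in W$.
A narrowest strip enclosing a set of at least two points has two of them on one bounding line and one on the other.
Hence every subset of~$P$ has its width in~$W$.
In particular $w^*\in W$, and some optimal solution uses no vertical strip.

Fix a width $w>0$.
We identify the strip of width~$w$ and center line $y=ax+b$ with the point $(a,b)$ of the \emph{configuration plane}.
This strip contains $p=(p_x,p_y)$ if and only if $\gamma_p^-(a)\leq b\leq\gamma_p^+(a)$, where
\[ \gamma_p^\pm(a)=p_y-ap_x\pm\frac w2\sqrt{1+a^2}. \]
We call the graphs of $\gamma_p^-$ and $\gamma_p^+$ the \emph{curves} of~$p$.
Any two of the $2n$ curves meet at most twice.
If $w>w^*$, then widening the strips of an optimal solution shows that the $k$-tuples of strips covering~$P$ contain a nonempty open subset of~$(\Real^2)^k$.

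A \emph{trapezoid} is a nonempty open set $\{(a,b)\mid a_0<a<a_1,\ f(a)<b<g(a)\}$, where the floor~$f$ and the ceiling~$g$ are curves or are infinite, and $f<g$ on $(a_0,a_1)$.
A point $p\in P$ is \emph{undecided} on a trapezoid~$\Delta$ if one of its curves meets~$\Delta$.
Otherwise, since $\Delta$ is connected, either all strips of~$\Delta$ contain~$p$ or none does.
In the former case, $p$ is \emph{covered} on~$\Delta$.

\section{Reduction to pairs of strips}\label{sec:pairs}

In this section, we remove all interactions among three or more strips.
A \emph{pair instance} consists of trapezoids $\Delta_1,\dots,\Delta_k$, sets $U_i\subseteq P$ for $i\in[k]$, and sets $B_{ij}=B_{ji}\subseteq P$ for $i\neq j$.
A \emph{solution} is a tuple of strips $\strip_i\in\Delta_i$ such that
\[ U_i\subseteq\strip_i \quad\text{for all $i$,}\qquad B_{ij}\subseteq\strip_i\cup\strip_j\quad\text{for all $i\neq j$.} \]
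We start with the standard construction of cuttings.

\begin{lemma}\label{lem:cut}
Let $\Delta$ be a trapezoid, let $S_1,\dots,S_q\subseteq P$, and let $q$ and $\rho\geq2$ be constants.
In $O(1+\sum_j|S_j|)$ time, we can compute $O((q\rho\log\rho)^2)$ disjoint trapezoids that cover~$\Delta$ up to finitely many curves and vertical lines, such that at most $|S_j|/\rho$ points of each~$S_j$ are undecided on any one of them.
\end{lemma}
\begin{proof}
For each $j$, take a $\frac1{2\rho}$-net of the $2|S_j|$ curves of~$S_j$, where a range is the set of curves meeting a trapezoid.
The ranges are semialgebraic of constant description complexity.
Thus a net of size $O(\rho\log\rho)$ exists~\cite{HW} and can be found deterministically in linear time~\cite{CM}.
Form the vertical decomposition of~$\Delta$ by the curves of all the nets.
A trapezoid of the decomposition meets none of these curves, so it meets at most $|S_j|/\rho$ curves of~$S_j$.
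\end{proof}

From now on, let $m=\lceil n^{1/3}\rceil$.

\begin{lemma}\label{lem:pairs}
In $O(n^{(2k+2)/3+\eps})$ time, we can compute $O(n^{2k/3+\eps})$ pair instances, each with $|\bigcup_iU_i|\leq m^2$ and $|\bigcup_{i,j}B_{ij}|\leq m$, such that:
\begin{enumerate}[(i)]
\item every solution of every instance covers~$P$;
\item if $w>w^*$, then the solutions of some instance contain a nonempty open set.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a tree whose nodes are tuples $(\Delta_1,\dots,\Delta_k)$ of trapezoids.
At the root, each $\Delta_i$ is the whole plane.
A point is \emph{live} at a node if it is not covered on any~$\Delta_i$.
The \emph{type} of a live point~$p$ is the set $T(p)$ of indices~$i$ such that $p$ is undecided on~$\Delta_i$.
Strips $\strip_i\in\Delta_i$ cover~$P$ if and only if every live point~$p$ lies in some $\strip_i$ with $i\in T(p)$.
We therefore discard any tuple having a live point of empty type.
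Each node stores its live points and their types.
Let $n_j$ denote the number of live points with $|T(p)|\geq j$.

Let $r$ be a large constant and $\rho=2^kr$.
The children of a node are produced in $k$ steps.
In step~$i$, group the live points into at most $4^k$ classes according to their type at the parent and their current type.
Apply Lemma~\ref{lem:cut} to $\Delta_i$ and these classes.
Branch over the resulting trapezoids, in each branch replacing $\Delta_i$ and updating the live points and types.
This takes time linear in the number of live points.
The number of children is $O((\rho\log\rho)^{2k})$, which is at most $r^{2k+\eps}$ if $r$ is large enough.

Fix a child and two types $T'\subseteq T$.
For $0\leq i\leq k$, let $C_i$ be the set of points that have type~$T$ at the parent and are live with type $(T'\cap[i])\cup(T\setminus[i])$ after step~$i$.
Then $C_i\subseteq C_{i-1}$, and $C_{i-1}$ is one of the classes in step~$i$.
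If $i\in T'$, all points of~$C_i$ are undecided on the new~$\Delta_i$, so $|C_i|\leq|C_{i-1}|/\rho$.
Hence $|C_k|\leq|C_0|/\rho^{|T'|}$.
Summing over all $T'\subseteq T$ with $|T'|\geq j\geq1$, we see that the value of $n_j$ at the child is at most $2^k/\rho^j\leq r^{-j}$ times its value at the parent.
Consequently, $n_j\leq n/r^{jd}$ at depth~$d$.

Stop at the least depth~$t$ with $r^{3t}>n$.
There we have $n_3=0$, $n_2\leq n^{1/3}$ and $n_1\leq n^{2/3}$.
Each node at depth~$t$ gives a pair instance, in which $U_i$ consists of the live points of type~$\{i\}$ and $B_{ij}$ of those of type~$\{i,j\}$.
There are at most $r^{(2k+\eps)t}=O(n^{2k/3+\eps})$ such nodes.
The total time is $O(\sum_{d\leq t}r^{(2k+\eps)d}\,n/r^d)$, which is within the stated bound.

Statement~(i) holds by construction.
For~(ii), start with a nonempty open set of covering tuples.
In each step, the branches cover the current product of trapezoids up to a nowhere dense set.
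So the product of some branch meets the open set, and that branch is not discarded.
\end{proof}

\section{From pairs of strips to a join}\label{sec:labels}

In this section, we turn a pair instance from Lemma~\ref{lem:pairs} into a purely combinatorial problem.
We first reduce the number of candidates for each strip to $O(m^2)$, and then replace each two-strip condition by an equality test.

\subsection{Representative strips}

\begin{lemma}\label{lem:rep}
Let $\Delta$ be a trapezoid and let $U,B\subseteq P$ with $|U|\leq m^2$ and $|B|\leq m$.
In $O(m^2\log m)$ time, we can compute a set $\Sigma\subseteq\Delta$ of $O(m^2)$ strips, each enclosing~$U$, with the following property.
For every strip $\strip\in\Delta$ that encloses~$U$, except those on a finite set of curves and vertical lines, some $\strip'\in\Sigma$ satisfies $\strip'\cap B=\strip\cap B$.
\end{lemma}
\begin{proof}
Let $f$ be the upper envelope of the floor of~$\Delta$ and the curves $\gamma_p^-$ for $p\in U$.
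Let $g$ be the lower envelope of the ceiling of~$\Delta$ and the curves $\gamma_p^+$ for $p\in U$.
Since two curves meet at most twice, both envelopes have $O(m^2)$ pieces and can be computed in $O(m^2\log m)$ time~\cite{SA}.
Let $F$ be the part of~$\Delta$ strictly above~$f$ and strictly below~$g$.
Its strips enclose~$U$, and any other strip of~$\Delta$ enclosing~$U$ lies on a curve.

Let $\Gamma$ be the set of curves of~$B$.
Draw vertical lines through the sides of~$\Delta$, the breakpoints of $f$ and~$g$, the endpoints of the maximal intervals on which $f<g$, and the intersection points of~$\Gamma$.
These lines bound $O(m^2)$ open slabs.
Within a slab, the curves of~$\Gamma$ are disjoint and divide the slab into open \emph{gaps}.
All strips in one gap contain the same points of~$B$.
The part $F'$ of~$F$ in the slab is either empty or a trapezoid.
Being open and connected, $F'$ meets a gap if and only if it has a point above the gap's lower curve and a point below its upper curve.
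So the gaps met by~$F'$ are consecutive, and the first and last of them can be found by binary search in $O(\log m)$ time.

We sweep the slabs from left to right, keeping $\Gamma$ in vertical order in a balanced tree.
A gap is \emph{new} if it is in the first slab, or if one of its bounding curves passes through an intersection point of~$\Gamma$ on the left side of its slab.
Any other gap continues a gap of the preceding slab and has the same curves below it.
An intersection point on $d$ curves creates at most $d+1$ new gaps, so there are $O(m^2)$ new gaps in all.
New gaps are marked, a continuing gap inherits the status of its predecessor, and the marked gaps are kept in a second balanced tree.
In each slab, for every marked gap that meets~$F'$, we add one strip of the intersection to~$\Sigma$ and remove the mark.

Every gap meeting~$F$ is then represented by a strip taken from itself or from a gap that it continues.
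We add at most one strip per new gap, and we spend $O(\log m)$ time per slab and per new gap.
\end{proof}

\subsection{Labels for halfplanes}

The next lemma is the main geometric observation.
If two halfplanes have no common point in a set~$S$, then a line separates their subsets of~$S$.
We show that this line can be described in such a way that each halfplane, on its own, can narrow the description down to $O(\log^2m)$ possibilities.

\begin{lemma}\label{lem:labels}
Let $S$ be a set of at most $m$ points, and let $H$ and $H'$ be sets of $O(m^2)$ open halfplanes with non-vertical boundaries.
In $O(m^{5/2}\log^2m)$ time, we can compute sets $\lambda(h)$ for $h\in H$ and $\lambda'(h')$ for $h'\in H'$, each consisting of $O(\log^2m)$ labels, such that
\[ S\cap h\cap h'=\emptyset\quad\Longleftrightarrow\quad \lambda(h)\cap\lambda'(h')\neq\emptyset. \]
\end{lemma}
\begin{proof}
Write $h=\{x\mid\ip ux>c\}$ and $h'=\{x\mid\ip{u'}x<c'\}$ with unit vectors $u$ and~$u'$.
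For a unit vector~$\nu$, define
\[ \alpha(h,\nu)=\min_{p\in S\cap h}\ip\nu p,\qquad \beta(h',\nu)=\max_{q\in S\cap h'}\ip\nu q, \]
where $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$.
If $\alpha(h,\nu)>\beta(h',\nu)$ for some~$\nu$, then $S\cap h\cap h'=\emptyset$.

Conversely, suppose that $S\cap h\cap h'=\emptyset$.
If $u'=-u$, the halfplanes are nested.
One of them then contains no point of~$S$, and $\alpha(h,\nu)>\beta(h',\nu)$ for every~$\nu$.
Otherwise, take any $p\in S\cap h$ and $q\in S\cap h'$.
As $q\notin h$ and $p\notin h'$, we have
\[ \ip up>c\geq\ip uq\qquad\text{and}\qquad\ip{u'}p\geq c'>\ip{u'}q. \]
It follows that $\alpha(h,\nu)>\beta(h',\nu)$ for every~$\nu$ on the shorter closed arc between $u$ and~$u'$.

We next choose a direction on that arc in a canonical way.
Store the vectors $u$ and $u'$ of all halfplanes in one balanced binary search tree, ordered by their angles in $[0,2\pi)$.
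Let $C(u)$ consist of~$u$, its ancestors, and the vector $(1,0)$, so that $|C(u)|=O(\log m)$.
If $u'\neq-u$, the shorter arc between $u$ and~$u'$ either contains $(1,0)$, or is the interval between their angles and thus contains their lowest common ancestor.
Therefore, in all cases,
\begin{equation}\label{eq:sep}
S\cap h\cap h'=\emptyset\quad\Longleftrightarrow\quad\alpha(h,\nu)>\beta(h',\nu)\ \text{ for some }\nu\in C(u)\cap C(u').
\end{equation}

The remaining comparison is handled as in a range tree.
Sort all values $\alpha(h,\nu)$ with $\nu\in C(u)$ and $\beta(h',\nu)$ with $\nu\in C(u')$.
Write their ranks as binary strings of a common length $O(\log m)$, giving equal values the same rank.
One value exceeds another if and only if, for some string~$s$, the rank of the first begins with~$s1$ and the rank of the second begins with~$s0$.
By~\eqref{eq:sep}, the following sets have the required property:
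\begin{align*}
\lambda(h)&=\{(\nu,s)\mid\nu\in C(u),\ \text{the rank of $\alpha(h,\nu)$ begins with $s1$}\},\\
\lambda'(h')&=\{(\nu,s)\mid\nu\in C(u'),\ \text{the rank of $\beta(h',\nu)$ begins with $s0$}\}.
\end{align*}

We still have to compute $O(m^2\log m)$ values of $\alpha$ and~$\beta$.
Split $S$ into $O(\sqrt m)$ groups of $O(\sqrt m)$ points.
For each group, build the arrangement of its dual lines with a point location structure.
With each of its $O(m)$ cells, edges and vertices, store the convex hulls of the points of the group strictly above and strictly below the corresponding primal lines.
This takes $O(m^2\log m)$ time in total.
A value is then obtained by one point location and one extreme point query per group, in $O(\sqrt m\log m)$ time.
\end{proof}

\subsection{The join}

Introduce a variable $t_{ij}=t_{ji}$ for every pair of distinct indices in~$[k]$.
Let $V$ be the set of these variables, and let $E_i=\{t_{ij}\mid j\neq i\}$.
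An instance of the problem~$J_k$ consists of tables $R_1,\dots,R_k$, where $R_i$ is a set of assignments to~$E_i$.
The question is whether some assignment to~$V$ restricts to a row of~$R_i$ for every~$i$.

\begin{lemma}\label{lem:join}
Given a pair instance from Lemma~\ref{lem:pairs}, we can construct in $O(m^{5/2}\log^2m)$ time an instance of~$J_k$ whose tables have $O(m^2\log^{8k}m)$ rows.
Any satisfying assignment yields a solution of the pair instance.
If the solutions of the pair instance contain a nonempty open set, then a satisfying assignment exists.
\end{lemma}
\begin{proof}
For each~$i$, apply Lemma~\ref{lem:rep} to $\Delta_i$, $U_i$ and $\bigcup_jB_{ij}$, and call the result~$\Sigma_i$.
A nonempty open set of solutions contains one that avoids all the exceptional curves and lines.
Replacing its strips by their representatives gives a solution in $\Sigma_1\times\dots\times\Sigma_k$.

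Let $\strip^+$ and $\strip^-$ denote the open halfplanes above and below a strip~$\strip$.
We have $B_{ij}\subseteq\strip_i\cup\strip_j$ if and only if $B_{ij}\cap\strip_i^{s}\cap\strip_j^{s'}=\emptyset$ for all four choices of signs $s$ and~$s'$.
For each $i<j$ and each choice of signs, apply Lemma~\ref{lem:labels} with
\[ S=B_{ij},\qquad H=\{\strip^s\mid\strip\in\Sigma_i\},\qquad H'=\{\strip^{s'}\mid\strip\in\Sigma_j\}. \]
For $\strip\in\Sigma_i$, let $\Lambda_{ij}(\strip)$ be the Cartesian product of its four label sets.
Define $\Lambda_{ji}(\strip)$ for $\strip\in\Sigma_j$ in the same way, with the same order of factors.
These sets have size $O(\log^8m)$, and
\[ B_{ij}\subseteq\strip_i\cup\strip_j\quad\Longleftrightarrow\quad\Lambda_{ij}(\strip_i)\cap\Lambda_{ji}(\strip_j)\neq\emptyset. \]
Finally, let
\[ R_i=\bigcup_{\strip\in\Sigma_i}\ \prod_{j\neq i}\Lambda_{ij}(\strip), \]
and store with each row a strip that generates it.
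The strips stored with the rows of a satisfying assignment form a solution.
Conversely, a solution in $\Sigma_1\times\dots\times\Sigma_k$ gives a satisfying assignment by choosing a common label for each pair.
\end{proof}

\section{Computing a $k$-line center}\label{sec:alg}

In this section, we bound the complexity of~$J_k$ and then assemble the algorithm.

\subsection{Evaluating the join}

A \emph{polymatroid} on~$V$ is a monotone submodular function $h\colon2^V\to\Real$ with $h(\emptyset)=0$.
A \emph{tree decomposition} is a tree whose nodes carry subsets of~$V$, called bags, such that each $E_i$ lies in a bag and the bags containing any one variable form a subtree.
The \emph{submodular width} $\subw(J_k)$ is the least number~$\mu$ with the following property: for every polymatroid~$h$ with $h(E_i)\leq1$ for all~$i$, there is a tree decomposition whose bags~$X$ all satisfy $h(X)\leq\mu$.
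We use three known results, stated here for~$J_k$.

\begin{lemma}\label{lem:known}
If every table has at most $M$ rows, then $J_k$ can be decided deterministically in $O(M^{\mu+\eps})$ time for each of the following values of~$\mu$:
\begin{enumerate}[(i)]
\item $\mu=\subw(J_k)$, by Abo Khamis, Ngo and Suciu~\cite{ANS};
\item $\mu=k/2$, by Ngo, Porat, R\'e and Rudra~\cite{NPRR};
\item $\mu=2\omega/(\omega+1)$ if $k=3$, by Alon, Yuster and Zwick~\cite{AYZ}, where $\omega<2.372$ is the exponent of matrix multiplication~\cite{DWZ}.
\end{enumerate}
\end{lemma}

Here (ii) applies because weight $1/2$ on every table is a fractional edge cover.
Statement (iii) applies because $J_3$ is triangle detection in a graph with at most $3M$ edges.

In the next two lemmas, $h$ is a polymatroid with $h(E_i)\leq1$ for all~$i$.
For $A\subseteq[k]$, let $\partial A$ be the set of variables $t_{ij}$ with $i\in A$ and $j\notin A$.
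A \emph{$p$-sample} of a set keeps each element independently with probability~$p$.

\begin{lemma}\label{lem:cutbound}
If $A$ is a $p$-sample of~$[k]$, for any $p\in[0,1]$, then $\Exp\,h(\partial A)\leq k/3$.
\end{lemma}
\begin{proof}
Since $\partial A=\partial([k]\setminus A)$, we may assume $p\leq1/2$.
Let $\psi_i(q)$ be the expected value of~$h$ on a $q$-sample of~$E_i$, and let $\Psi=\sum_i\psi_i(1-p)$.
We give one bound that is good when $\Psi$ is small and another that is good when $\Psi$ is large.

The set $\partial A$ is the union, over $i\in A$, of the sets $\{t_{ij}\mid j\notin A\}$.
Given that $i\in A$, such a set is a $(1-p)$-sample of~$E_i$.
By subadditivity,
\begin{equation}\label{eq:first}
\Exp\,h(\partial A)\leq p\Psi.
\end{equation}

For the second bound, draw independent uniform times $\tau_i\in[0,1]$ and let $A=\{i\mid\tau_i\leq p\}$.
Form $\bigcup_{i\in A}E_i\supseteq\partial A$ by adding the sets $E_i$ in order of time.
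When $E_i$ is added, its intersection with the previous sets is $X_i=\{t_{ij}\mid\tau_j<\tau_i\}$.
By submodularity, $h$ grows by at most $h(E_i)-h(X_i)\leq1-h(X_i)$.
Given $\tau_i=q$, the set $X_i$ is a $q$-sample of~$E_i$, so
\[ \Exp\,h(\partial A)\leq\sum_i\int_0^p\bigl(1-\psi_i(q)\bigr)\,dq. \]
We use the well-known fact that a $\theta$-sample~$Y$ of a set~$X$ satisfies $\Exp\,h(Y)\geq\theta h(X)$; see~\cite{FMV}.
To verify it, order~$X$ and note that the marginal value of an element over its predecessors in~$Y$ is at least its marginal value over its predecessors in~$X$.
For $q\leq p\leq1-p$, a $q$-sample is a $\frac q{1-p}$-sample of a $(1-p)$-sample.
Thus $\psi_i(q)\geq\frac q{1-p}\psi_i(1-p)$, and
\begin{equation}\label{eq:second}
\Exp\,h(\partial A)\leq kp-\frac{p^2}{2(1-p)}\Psi.
\end{equation}

Average \eqref{eq:first} and \eqref{eq:second} with weights $\frac p{2-p}$ and $\frac{2(1-p)}{2-p}$.
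The terms with~$\Psi$ cancel, leaving
\[ \Exp\,h(\partial A)\leq\frac{2p(1-p)}{2-p}\,k\leq\frac k3. \]
The last inequality is equivalent to $(1-2p)(2-3p)\geq0$.
\end{proof}

\begin{lemma}\label{lem:subw}
For $k\geq3$, we have $\subw(J_k)\leq k/3+2\sqrt{k\ln k}+1$.
Moreover, $\subw(J_4)\leq7/4$.
\end{lemma}
\begin{proof}
Draw times $\tau_i$ as above, let $A_j=\{i\mid\tau_i\leq j/k\}$, and put $\delta=\sqrt{k\ln k}$.
Moving an index~$i$ into or out of a set~$A$ changes $\partial A$ only within~$E_i$, and so changes $h(\partial A)$ by at most~$1$.
By Lemma~\ref{lem:cutbound} and the bounded differences inequality~\cite{McD},
\[ \Pr\bigl[h(\partial A_j)\geq k/3+\delta\bigr]\leq e^{-2\delta^2/k}=k^{-2},\qquad\Pr\bigl[\,\bigl||A_j|-j\bigr|\geq\delta\bigr]\leq2k^{-2}. \]
As $3(k-1)/k^2<1$, there are distinct times for which none of these events occurs for any $1\leq j<k$.
Renumber the indices in order of these times.
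Then $[j]$ and $A_j$ are both initial segments and differ in fewer than $\delta$ elements, so $h(\partial[j])\leq k/3+2\delta$.
Arrange the bags $\partial[j-1]\cup E_j$, for $j=1,\dots,k$, along a path.
For $i<j$, the variable $t_{ij}$ lies exactly in the bags numbered $i$ through~$j$.
This is therefore a tree decomposition, and each bag has value at most $k/3+2\delta+1$.

Now let $k=4$.
Each of the three ways to split $[4]$ into two pairs gives a tree decomposition with two bags of the form $E_i\cup E_j$.
Suppose that each of the three has a bag with $h(E_i\cup E_j)>7/4$.
For such a pair, submodularity gives $h(\{t_{ij}\})<1/4$.
The three pairs intersect pairwise, so they form a star or a triangle.
If they form a star with center~$1$, then $h(E_1)<3/4$ and $h(E_1\cup E_2)<7/4$.
If they form the triangle on $\{1,2,3\}$, then $h(V)<h(E_4)+3/4\leq7/4$.
Both cases contradict the assumption.
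\end{proof}

Define
\[ \mu_3=\frac{2\omega}{\omega+1},\qquad\mu_4=\frac74,\qquad\mu_k=\min\Bigl\{\frac k2,\ \frac k3+2\sqrt{k\ln k}+1\Bigr\}\quad(k\geq5), \]
and let $e_k=\frac23(k+\mu_k)$.
By Lemmas~\ref{lem:known} and~\ref{lem:subw}, $J_k$ can be decided in $O(M^{\mu_k+\eps})$ time.
Note that $\mu_k\geq4/3$ for all $k\geq 3$.

\subsection{Decision algorithm}

Given $w>0$, we generate the pair instances of Lemma~\ref{lem:pairs}, convert each of them by Lemma~\ref{lem:join}, and decide the resulting instance of~$J_k$.
The algorithm \emph{succeeds} if one of these instances is satisfiable, and \emph{fails} otherwise.

\begin{theorem}\label{thm:decision}
Given $P$ and $w>0$, the algorithm runs in $O(n^{e_k+\eps})$ time.
It succeeds whenever $w>w^*$.
Whenever it succeeds, it also returns $k$ strips of width~$w$ that cover~$P$.
\end{theorem}
\begin{proof}
Correctness follows from Lemmas~\ref{lem:pairs} and~\ref{lem:join}.
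To extract the strips from a satisfiable instance, we repeatedly replace a table by a half of it that keeps the instance satisfiable.
After $O(\log n)$ further decisions, each table has a single row.

Each instance is built in $O(m^{5/2}\log^2m)$ time and decided in $O(m^{2\mu_k+\eps})$ time.
The second term dominates, since $2\mu_k\geq8/3$.
Over $O(n^{2k/3+\eps})$ instances, the total is $O(n^{2k/3+2\mu_k/3+O(\eps)})$.
This also covers the time spent in Lemma~\ref{lem:pairs}.
The bound follows by rescaling~$\eps$.
\end{proof}

The algorithm may either succeed or fail at $w=w^*$.
The search below allows for both outcomes.

\subsection{Optimization algorithm}

The set $W$ may have $\Theta(n^3)$ elements, which is too many to list when $k=3$.
We search it implicitly, in the spirit of Glozman, Kedem and Shpitalnik~\cite{GKS}.

\begin{theorem}\label{thm:main}
For every fixed $k\geq3$ and $\eps>0$, a $k$-line center of $n$ points in the plane can be computed deterministically in $O(n^{e_k+\eps})$ time, where
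\[ e_3<2.938,\qquad e_4=\tfrac{23}6<3.834,\qquad e_k\leq\min\Bigl\{k,\ \tfrac89k+\tfrac43\sqrt{k\ln k}+\tfrac23\Bigr\}. \]
\end{theorem}
\begin{proof}
In $O(n^2\log n)$ time, compute all levels of the arrangement of the $n$ linear functions $a\mapsto p_y-ap_x$, for $p\in P$.
For any $a$ and~$j$, the $j$th smallest of their values at~$a$ is then available in $O(\log n)$ time.
For a line of slope~$a$ through two points of~$P$, this order sorts the points on either side of the line by their distance from it.
Thus the positive elements of~$W$ form $O(n^2)$ sorted lists, each entry of which can be accessed in $O(\log n)$ time.
The ends of all the lists are found in $O(n^2\log^2n)$ time.

We maintain two values $w_0\leq w^*\leq w_1$ and an active range in each list, so that every inactive entry is at most~$w_0$ or at least~$w_1$.
Initially all entries are active, $w_0=0$, and $w_1$ exceeds the diameter of~$P$.
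In each round, let $w$ be the median of the middle entries of the nonempty active ranges, weighted by the lengths of the ranges.
Run the decision algorithm on~$w$.
If it succeeds, set $w_1:=\min\{w_1,w\}$ and deactivate the upper half of each range whose middle entry is at least~$w$.
If it fails, set $w_0:=\max\{w_0,w\}$ and deactivate the lower half of each range whose middle entry is at most~$w$.
In both cases the half includes the middle entry.
At least a quarter of the active entries are removed, so none is left after $O(\log n)$ rounds.

At this point no element of~$W$ lies strictly between $w_0$ and~$w_1$, and hence $w^*\in\{w_0,w_1\}$.
Also $w_0<w_1$, since the decision algorithm is deterministic.
Run it once more on $w=(w_0+w_1)/2$.
If it fails, then $w^*=w_1$, and the strips found earlier for~$w_1$ are optimal.
If it succeeds, then $w^*=w_0$, and we partition $P$ according to the strips returned.
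Each part has a width that belongs to~$W$ and is less than~$w_1$, so the narrowest strips enclosing the parts are optimal.

Altogether we use $O(\log n)$ decisions and $O(n^2\log^2n)$ additional time.
The bounds on~$e_k$ follow from its definition.
\end{proof}

\section{Hardness}\label{sec:hard}

In this section, $k$ is part of the input.
We reduce from the binary constraint satisfaction problem.
An instance has variables $1,\dots,s$ with domain~$[D]$, and $c\geq1$ constraints on distinct pairs of variables.
A constraint $e=uv$, with $u<v$, is given by a nonempty relation $C_e\subseteq[D]^2$.
Let $k=s+2c$.

The values will be encoded by small displacements of the strips.
A nearly horizontal strip stores the value of a variable.
A nearly vertical strip can tilt, so it can read two such values, and its displacement halfway between them encodes the pair.
We use the parameters
\[ R=20D^2,\quad z=4k2^kR,\quad Z=20kz,\quad G=Z^2,\quad L=2^{k+1}G,\quad L'=4zL. \]
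All strips in this section have width~$2z$.

\paragraph*{Guides.}
For each variable~$v$, draw the horizontal line at height $Y_v=2^{v+1}G$.
For the $j$th constraint $e=uv$, draw the horizontal line at height $Y_e=(Y_u+Y_v)/2$ and the vertical line at $X_e=jG$.
We call these $k$ lines \emph{guides}.
The coordinates of parallel guides are distinct multiples of~$G$ in $[G,L/2]$.
On each guide we place $k+1$ points, called its \emph{anchors}: the points $(X,jL)$ on a vertical guide $x=X$, and the points $(jL',Y)$ on a horizontal guide $y=Y$, for $j\in[k+1]$.
A strip \emph{follows} a guide if it contains at least two of its anchors.

\begin{lemma}\label{lem:guide}
A strip following the guide $x=X$ has center line $x=X+\xi(y)$ for an affine function~$\xi$, and within the square $[0,L]^2$ it stays within distance $Z/2$ of the guide.
If $|y-Y|\leq2Z$, then the endpoints of its cross-section at height~$y$ differ from $X+\xi(Y)\pm z$ by less than~$1$.
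The same holds, with the axes exchanged, for a strip following a guide $y=Y$, with center line $y=Y+\eta(x)$.
In that case, $\eta$ also varies by at most~$1$ on $[0,L]$.
\end{lemma}
\begin{proof}
For a vertical guide, the angle~$\varphi$ between the strip and the guide satisfies $\sin\varphi\leq2z/L$.
Hence $\xi$ has slope at most $4z/L$ in absolute value.
Each horizontal cross-section has half-length $z/\cos\varphi$, which lies between $z$ and $z+16z^3/L^2\leq2z$.
So $|\xi|\leq2z$ at an anchor contained in the strip, and $|\xi|\leq2z+4z(k+1)$ on $[0,L]$.
Within the square, the strip is thus at distance at most $(4k+8)z\leq Z/2$ from the guide.
The error in the cross-section is at most $8zZ/L+16z^3/L^2<1$.
For a horizontal guide, the same computation applies with $L'$ in place of~$L$, and the slope of~$\eta$ is at most $4z/L'=1/L$.
\end{proof}

\paragraph*{Gadgets.}
Consider a crossing $(X,Y)$ of two guides and a list of pairs $(\xi_1,\eta_1),\dots,(\xi_q,\eta_q)$ in $[0,R]^2$, with both coordinates increasing in steps of at least~$10$.
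Put $\xi_0=\eta_0=-Z$ and $\xi_{q+1}=\eta_{q+1}=Z$.
The \emph{gadget} for this list consists of the following points, for $l\in[q+1]$:
\[ a_l=(X+z+\xi_l-1,\ Y-z+\eta_{l-1}+1),\qquad b_l=(X-z+\xi_{l-1}+1,\ Y+z+\eta_l-1). \]
They lie within $2Z$ of the crossing in each coordinate.

\begin{lemma}\label{lem:gadget}
Let two strips follow the guides $x=X$ and $y=Y$, and write $\xi=\xi(Y)$ and $\eta=\eta(X)$ for their displacements at the crossing.
If $(\xi,\eta)$ is in the list, then the two strips cover the gadget.
If they cover the gadget, then $|\xi-\xi_l|\leq2$ and $|\eta-\eta_l|\leq2$ for some $l\in[q]$.
\end{lemma}
\begin{proof}
Suppose $(\xi,\eta)=(\xi_t,\eta_t)$.
By Lemma~\ref{lem:guide} and $2z\geq R+2$, the nearly vertical strip contains $a_l$ for $l\leq t$ and $b_l$ for $l>t$.
The nearly horizontal strip contains $b_l$ for $l\leq t$ and $a_l$ for $l>t$.

Now suppose that the gadget is covered.
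By Lemma~\ref{lem:guide}, we have $|\xi|,|\eta|\leq Z/2$, and for every $l\in[q+1]$ the points $a_l$ and $b_l$ give
\[ \bigl(\xi\geq\xi_l-2\ \text{ or }\ \eta\leq\eta_{l-1}+2\bigr)\quad\text{and}\quad\bigl(\eta\geq\eta_l-2\ \text{ or }\ \xi\leq\xi_{l-1}+2\bigr). \]
Take the largest $l\in[q+1]$ such that $\xi>\xi_{l-1}+2$ or $\eta>\eta_{l-1}+2$; the index $l=1$ qualifies.
If $\xi>\xi_{l-1}+2$, the second condition gives $\eta\geq\eta_l-2>\eta_{l-1}+2$, and then the first gives $\xi\geq\xi_l-2$.
The other case is symmetric.
So $\xi\geq\xi_l-2$ and $\eta\geq\eta_l-2$, which forces $l\leq q$.
The maximality of~$l$ gives $\xi\leq\xi_l+2$ and $\eta\leq\eta_l+2$.
\end{proof}

For each constraint $e=uv$, we place three gadgets on the guide $x=X_e$, with the following lists in increasing order:
\begin{itemize}
\item at height $Y_u$, the pairs $(20\alpha,\ 10\alpha)$ for $\alpha\in[D]$;
\item at height $Y_v$, the pairs $(20D\beta,\ 10\beta)$ for $\beta\in[D]$;
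\item at height $Y_e$, the pairs $\bigl(10(\alpha+D\beta),\ 10(\alpha+D\beta)\bigr)$ for $(\alpha,\beta)\in C_e$.
\end{itemize}
Let $P$ consist of all anchors and all gadget points.

\begin{theorem}\label{thm:hard}
A binary constraint satisfaction instance with $s$ variables, $c$ constraints and domain size~$D$ can be transformed in polynomial time into an equivalent instance of covering $O(k^2+kD^2)$ integer points by $k=s+2c$ strips of a given width.
In particular, the $k$-line center problem is W[1]-hard when parameterized by~$k$.
\end{theorem}
\begin{proof}
The set $P$ has the stated size, and its coordinates are integers with $O(k+\log D)$ bits.

Suppose that $(\alpha_v)_{v\in[s]}$ satisfies all constraints.
For each variable~$v$, take the horizontal strip with displacement $10\alpha_v$ from its guide.
For each constraint $e=uv$, take the horizontal strip with displacement $10(\alpha_u+D\alpha_v)$ from $y=Y_e$.
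Also take the strip along $x=X_e$ with $\xi(Y_u)=20\alpha_u$ and $\xi(Y_v)=20D\alpha_v$.
This function~$\xi$ has slope at most $R/G$ in absolute value, so $|\xi|\leq R+(k+1)LR/G\leq z$ at the anchors.
All anchors are therefore covered.
As $\xi(Y_e)=10(\alpha_u+D\alpha_v)$, Lemma~\ref{lem:gadget} shows that all gadgets are covered as well.

Conversely, suppose that $k$ strips cover~$P$.
By the pigeonhole principle, every guide is followed by some strip.
By Lemma~\ref{lem:guide}, no strip follows two guides, so strips and guides correspond one to one.
Since $G-2Z>Z/2$, a gadget can be covered only by the two strips whose guides cross there.
Hence Lemma~\ref{lem:gadget} selects a pair from the list of every gadget.
The displacement of the strip of a variable~$v$ varies by at most~$1$ over the square, so all gadgets on its guide select the same value~$\alpha_v$.
For a constraint $e=uv$, the displacement $\xi(Y_e)$ is the average of $\xi(Y_u)$ and $\xi(Y_v)$, and is thus within~$2$ of $10(\alpha_u+D\alpha_v)$.
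It is also within~$2$ of $10(\alpha+D\beta)$ for some $(\alpha,\beta)\in C_e$.
The map $(\alpha,\beta)\mapsto\alpha+D\beta$ is injective on~$[D]^2$, so $(\alpha_u,\alpha_v)=(\alpha,\beta)\in C_e$.

Finally, finding a clique of size~$s$ is a binary constraint satisfaction problem with $\binom s2$ constraints, which gives W[1]-hardness.
\end{proof}

Since $k$ is linear in $s+c$, any lower bound for sparse binary constraint satisfaction carries over with only a constant-factor loss in the exponent.
For example, Marx~\cite{Marx10} derived a bound excluding time $f(k)\,n^{o(k/\log k)}$ from the Exponential Time Hypothesis.
A refutation of that hypothesis has recently been claimed (see~\cite{DL} for a discussion), and none of our results depends on it.

\end{document}
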